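\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{cite}
\usepackage{hyperref}

\title{\bf Ultralight Repulsive Dark Matter from Hidden QCD at $\theta=\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repulsive self-interaction lets ultralight dark matter condense into galactic cores. The known axion models with this sign are five-dimensional, and their repulsion is far too weak for galaxies once ordinary misalignment fixes the abundance. A stronger quartic coupling would erase too much small-scale power. I present a four-dimensional, technically natural model that addresses both problems. The axion couples to two confining sectors, one of which has two nearly degenerate quarks at $\theta=\pi$. The potential has a unique minimum, where the quartic coupling is positive and can be $10^{10}$ times its usual size. The repulsion saturates at high density, so the abundance comes from standard misalignment. I derive the equation of state, show that it has stable cores, and bound the linear transfer function analytically. For a Thomas--Fermi radius of 1~kpc and a saturation density of $0.05\,M_\odot/{\rm pc}^3$, the half-power wavenumber is at least 23~Mpc$^{-1}$. A purely quartic model needs a radius of about 1~pc for a comparable cutoff. I also derive a sharp lower bound on the filtering length of any barotropic dark matter in terms of the core mass it supports. The model is within a factor of 2.3 of this bound.
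\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Bosonic dark matter well below the eV scale has such large occupation numbers that it behaves as a classical field. In its ground state the field forms a smooth, self-gravitating condensate, which is one proposed explanation for the cores of dwarf galaxies. The condensate can be held up by gradient energy, as in fuzzy dark matter~\cite{Hu}. Kiloparsec cores then need a mass near $10^{-22}$~eV, well below the Lyman-$\alpha$ limit~\cite{Rogers}. It can also be held up by a repulsive self-interaction~\cite{Tkachev,Goodman,Peebles}, which allows a heavier particle.

Fan~\cite{Fan} pointed out that the second option is hard to realize in particle physics. The lightness of the scalar suggests a pseudo Nambu--Goldstone boson, but the QCD axion, calculable dilatons and the simplest monodromy potential are all attractive. Her working example is the Wilson line of a 5D $U(1)$ theory with specially chosen charges or masses. She left its relic abundance as an open problem. Brax and Valageas~\cite{BV} recently reduced the 5D matter content to two fermions, found extended repulsive regions, and worked out the cosmology. They concluded that the condensates are much smaller than galaxies unless the initial misalignment is very large. Collective symmetry breaking with small couplings is another way to obtain a repulsive quartic~\cite{Guo}.

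A second difficulty is independent of the origin of the quartic coupling. Shapiro, Dawoodbhoy and Rindler-Daller~\cite{Shapiro} found that a quartic model with a core radius of 1--10~pc already has a cutoff in linear power comparable to that of fuzzy dark matter with a mass of $(30\text{--}1)\times10^{-22}$~eV. Kiloparsec cores are far outside this range.

In this paper I construct a model that addresses both difficulties. It uses only an axion and two vector-like gauge theories in four dimensions. The results are the following.
\begin{enumerate}
\item The axion is repulsive at its unique minimum throughout an explicit open region of parameters, Eq.~\eqref{eq:window}. Approximate isospin enhances the repulsion parametrically, with no cancellation in the mass or in the quartic coupling.
\item A misalignment angle of order one gives the observed abundance at parameter points that also have stable cores of kpc size, Eq.~\eqref{eq:core}.
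\item The repulsion saturates at high density. At a comparable cutoff in linear power, Eq.~\eqref{eq:khalf}, the core radius is about a thousand times larger than in the quartic model.
\item At fixed core mass, no barotropic equation of state can shorten the filtering length by more than a factor of 2.3, Eq.~\eqref{eq:optimal}.
\end{enumerate}
These statements concern the field theory, its linear cosmology and its hydrostatic solutions. I do not compute the nonlinear formation of halos or fit galaxy data.

Several ingredients come from earlier work. The $\theta$ dependence of two-flavor QCD, including its sharp feature at $\theta=\pi$, is classical~\cite{Dashen,DiVecchia,Witten,Smilga}. Confining sectors with shifted vacuum angles have been used to reshape axion potentials, for example to lower the mass~\cite{Hook}. Using one term for the mass and a second, inverted term for the quartic is the strategy of Refs.~\cite{Fan,BV}. Brax, Cembranos and Valageas~\cite{BCV} observed that a bounded self-interaction relaxes early-Universe constraints, and studied a phenomenological cosine added to a mass term. What is new here is a symmetry-protected gauge theory in which a single mechanism gives the sign, the enhancement and the saturation, together with the bounds listed above.

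Sec.~\ref{sec:conditions} fixes the notation and collects the conditions that a model of galactic cores must meet. Sec.~\ref{sec:model} presents the model and estimates the corrections to its potential. Sec.~\ref{sec:cos} treats linear perturbations and cores. Sec.~\ref{sec:outlook} lists what remains open.

\section{Parametrization and Conditions for Galactic Cores}
\label{sec:conditions}

\subsection{From the Potential to the Equation of State}

Following Ref.~\cite{Fan}, I write an even potential near its minimum as
\begin{equation}
V(\phi)=\frac12m^2\phi^2+\frac{\lambda_4}{4!}\frac{m^2}{f^2}\phi^4+\cdots ,
\label{eq:param}
\end{equation}
where $2\pi f$ is the period of $\phi$. There is no cubic term, so repulsion means $\lambda_4>0$.

I will need the higher terms as well. Suppose $V''$ stays close to $m^2$ over the range of the oscillation. A non-relativistic field then oscillates almost harmonically, with amplitude $A$ and mass density $\rho=m^2A^2/2$. At first order in the anharmonicity, the interaction energy density is the average over one cycle~\cite{BCV},
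\begin{equation}
u(\rho)=\Big\langle V(A\cos\vartheta)-\tfrac12m^2A^2\cos^2\vartheta\Big\rangle_\vartheta ,\qquad
P=\rho u'-u,\qquad c_s^2=\frac{dP}{d\rho}=\rho u'' .
\label{eq:average}
\end{equation}
At low density $\langle\cos^4\vartheta\rangle=3/8$ gives $c_s^2=\lambda_4\rho/(8m^2f^2)$.\footnote{This agrees with Ref.~\cite{BV}. It is half of the expression in Ref.~\cite{Fan}, where the density is defined as $m|\psi|^2/2$ rather than $m|\psi|^2$.} A dilute self-gravitating condensate is then an $n=1$ polytrope with the Thomas--Fermi radius
\begin{equation}
R_0=\pi\lim_{\rho\to0}\sqrt{\frac{c_s^2}{4\pi G\rho}}=\frac{\pi}{2}\sqrt{\lambda_4}\,\frac{M_p}{mf},
\qquad M_p=(8\pi G)^{-1/2}.
\label{eq:R0}
\end{equation}

\subsection{Conditions from the Abundance and the Power Spectrum}
\label{sec:necessary}

A harmonic field released from $\phi_i=\theta_if$ in the radiation era evolves as $\phi=\phi_i\,\Gamma(5/4)\,(2/mt)^{1/4}J_{1/4}(mt)$. Its present density is
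\begin{equation}
\bar\rho_0=\frac{4\,\Gamma(5/4)^2}{\pi}\,m^{1/2}\phi_i^2\,\big(H_0\sqrt{\Omega_r}\big)^{3/2}.
\end{equation}
The observed value is $\bar\rho_0=3.3\times10^{-8}M_\odot/{\rm pc}^3$. Together with Eq.~\eqref{eq:R0} it gives
\begin{equation}
\phi_i\simeq2.8\times10^{16}\,{\rm GeV}\left(\frac{5\times10^{-20}\,{\rm eV}}{m}\right)^{1/4},\quad
R_0\simeq0.017\,{\rm pc}\;\theta_i\sqrt{\lambda_4}\left(\frac{5\times10^{-20}\,{\rm eV}}{m}\right)^{3/4}.
\label{eq:relic}
\end{equation}
This is the obstacle met in Ref.~\cite{BV}, where $\lambda_4\sim1$. For $\theta_i\sim1$ and masses allowed by the Lyman-$\alpha$ forest, a kpc core needs $\lambda_4$ of order $10^9$ or more.

The effect of pressure on linear growth is measured by a filtering length of the kind introduced by Gnedin and Hui for baryons~\cite{GnedinHui}. With $k_J^2=4\pi G\bar\rho a^2/c_s^2$ and $\bar\rho=\bar\rho_0/a^3$, define
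\begin{equation}
\ell^2\equiv\frac35\int_0^\infty\frac{da}{a}\,\frac{1}{k_J^2}
=\frac{1}{20\pi G\bar\rho_0^{\,2/3}}\int_{\rho=0}^{\infty}\frac{dP}{\rho^{4/3}} .
\label{eq:ell}
\end{equation}
I show in Sec.~\ref{sec:early} that modes with $k\ell\ll1$ are unaffected. For $P\propto\rho^2$ the integral diverges at high density. The quartic model therefore loses its power very early, at densities far above those in galaxies.

For a power law, the integral converges at high density only if the adiabatic index $\gamma=d\ln P/d\ln\rho$ is below $4/3$. A stable polytropic core needs $\gamma>4/3$. We thus want a very large positive $\lambda_4$ and an equation of state that softens just above the core density.

\section{Constructing the Model}
\label{sec:model}

\subsection{Why Look at $\theta=\pi$?}

A potential built from a few low harmonics varies on the scale $f$. Its $\lambda_4$ is of order one unless the mass term is cancelled. To do better, we need a feature at the minimum whose width $F$ is much less than $f$.

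Two-flavor QCD has such a feature. For nearly degenerate quarks, its vacuum energy has a rounded cusp at $\theta=\pi$, of the form $-\sqrt{F^2+\phi^2}$. The width is set by isospin breaking. The fourth derivative at the center is positive, and the force tends to a constant away from it. These are the properties required in Sec.~\ref{sec:necessary}.

An ordinary axion does not sit there, because the cusp is a maximum and the minimum is at vanishing vacuum angle~\cite{VafaWitten}. A second, stronger confining sector can hold the axion on the cusp. CP symmetry then aligns the two sectors exactly.

\subsection{A Working Example: an Axion with Two Confining Sectors}
\label{sec:example}

Take a hidden $SU(3)_1\times SU(3)_2$ gauge theory. The first factor has one light Dirac quark $Q$, and the second has two, $u$ and $d$. With $\theta\equiv\phi/f$, the Lagrangian is
\begin{equation}
{\cal L}={\cal L}_{\rm kin}+\theta\,\frac{g_1^2}{32\pi^2}G_1\widetilde G_1+(\theta+\pi)\,\frac{g_2^2}{32\pi^2}G_2\widetilde G_2
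-m_Q\bar QQ-m_u\bar uu-m_d\bar dd .
\label{eq:L}
\end{equation}
All masses are positive, and $m_u>m_d$. I impose CP, which restricts the relative vacuum angle to $0$ or $\pi$, and choose $\pi$. The hidden fields couple to the Standard Model only through gravity.

At leading order in $m_Q$, the first sector gives $V_1=\Lambda_1^4(1-\cos\theta)$ with $\Lambda_1^4\propto m_Q$~\cite{LeutwylerSmilga}.

In the second sector, rotate the vacuum angle into the mass matrix, so that ${\cal M}=e^{i\theta/2}\,{\rm diag}(m_u,-m_d)$. Write the pion field as $U=n_0+i\,\vec n\cdot\vec\tau$, with $n=(n_0,\vec n)$ a unit four-vector. The leading chiral Lagrangian is $\frac12f_\pi^2(\partial n)^2+\Sigma\,{\rm Re}\,{\rm Tr}({\cal M}U^\dagger)$, where $\Sigma>0$ is the chiral condensate. Define
\begin{equation}
\Lambda_2^4=\Sigma\,(m_u+m_d),\qquad \eta=\frac{m_u-m_d}{m_u+m_d},\qquad
W=\frac{{\rm Tr}({\cal M}U^\dagger)}{m_u+m_d}=e^{i\theta/2}(\eta\,n_0-i\,n_3).
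\end{equation}
The potential of this sector is
\begin{equation}
V_2=-\Lambda_2^4\,{\rm Re}\,W=-\Lambda_2^4\left(\eta\,n_0\cos\frac\theta2+n_3\sin\frac\theta2\right).
\end{equation}
It is linear in $n$, so it has one minimum on the sphere. There $(n_0,n_3)=(\cos\chi,\sin\chi)$, with
\begin{equation}
\tan\chi=\frac1\eta\tan\frac\theta2,\qquad
V_2=-\Lambda_2^4\sqrt{\eta^2+(1-\eta^2)\sin^2\frac\theta2},\qquad
m_\pi^2(\theta)=\frac{|V_2|}{f_\pi^2}.
\label{eq:pions}
\end{equation}
The pions will be much heavier than the axion, and I integrate them out. Up to a constant, the axion potential is
\begin{equation}
V=2\Lambda_1^4\,S-\Lambda_2^4\sqrt{\eta^2+(1-\eta^2)S},\qquad S\equiv\sin^2\frac\theta2 .
\label{eq:V}
\end{equation}

The relative weight of the two sectors at the origin is
\begin{equation}
\epsilon\equiv\frac{1-\eta^2}{4\eta}\,\frac{\Lambda_2^4}{\Lambda_1^4}.
\end{equation}
As a function of $S$, the potential is convex and has slope $2\Lambda_1^4(1-\epsilon)$ at $S=0$. For $\epsilon<1$ it therefore increases strictly on $0\le S\le1$. Hence $\theta=0$ is the \emph{only} minimum on the circle.

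Now expand in $S$,
\begin{equation}
V={\rm const}+2\Lambda_1^4(1-\epsilon)\,S+\epsilon\Lambda_1^4\,\frac{1-\eta^2}{2\eta^2}\,S^2+\cdots,
\qquad S=\frac{\theta^2}{4}-\frac{\theta^4}{48}+\cdots .
\end{equation}
Comparison with Eq.~\eqref{eq:param} gives
\begin{equation}
m^2=(1-\epsilon)\frac{\Lambda_1^4}{f^2},\qquad
\lambda_4=-1+\frac{3\epsilon}{1-\epsilon}\,\frac{1-\eta^2}{4\eta^2}.
\label{eq:lambda}
\end{equation}
The axion is massive and repulsive at $\theta=0$ if and only if
\begin{equation}
\boxed{\ \frac{4\eta^2}{3+\eta^2}<\epsilon<1\ }
\label{eq:window}
\end{equation}
The sign alone needs no small parameter. For $m_u=2m_d$ the range is $1/7<\epsilon<1$. For small $\eta$ the range covers many decades. The regime relevant to galaxies is $\eta^2\ll\epsilon\ll1$, far from both ends. There the first sector sets the mass, and the second sets $\lambda_4\simeq3\epsilon/(4\eta^2)\gg1$.

\subsection{The Equation of State}
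\label{sec:eos}

Take $\eta^2\ll\epsilon\ll1$ and $|\phi|\ll f$, and define $F=2\eta f$. For arbitrary $\phi/F$, Eq.~\eqref{eq:V} becomes
\begin{equation}
V=\frac12m^2\phi^2-\frac{m^2\phi^4}{24f^2}
+\epsilon\,m^2F^2\left(1+\frac{\phi^2}{2F^2}-\sqrt{1+\frac{\phi^2}{F^2}}\right).
\label{eq:Vsmall}
\end{equation}
The second derivative of the last term lies between $0$ and $\epsilon m^2$ for every $\phi$. The averaging in Eq.~\eqref{eq:average} therefore remains valid for $A\gg F$.

Define the saturation density $\rho_*=m^2F^2/2$, and let $x=\rho/\rho_*=A^2/F^2$ and $\zeta=\cos^2\vartheta$. It is convenient to use the normalized average ${\rm E}[\,\cdot\,]=\frac83\langle\zeta^2\,\cdot\,\rangle_\vartheta$, for which ${\rm E}[\zeta]=5/6$. Differentiating twice under the average gives
\begin{equation}
c_s^2=\frac{3\epsilon}{16}\,x\left[g(x)-\frac1{\lambda_4}\right],\qquad
g(x)={\rm E}\big[(1+x\zeta)^{-3/2}\big]={}_2F_1\!\left(\tfrac32,\tfrac52;3;-x\right).
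\label{eq:cs}
\end{equation}
The function $g$ decreases from $g(0)=1$ and behaves as $16/(3\pi x^{3/2})$ at large $x$. By Jensen's inequality,
\begin{equation}
g(x)\ge\left(1+\tfrac56x\right)^{-3/2}.
\label{eq:jensen}
\end{equation}

The term $-1/\lambda_4$ in Eq.~\eqref{eq:cs} is the usual attraction of the cosine. By Eq.~\eqref{eq:jensen}, the net interaction is repulsive for all $x<\lambda_4^{2/3}$, which is about $6\times10^6$ in the examples below. For comparison, a cosine self-interaction of width $F$~\cite{BCV} averages to $c_s^2\propto J_2(A/F)$, which first turns negative at $x\simeq26$. I estimate the effect of the $1/\lambda_4$ term in Sec.~\ref{sec:early} and otherwise drop it.

The pressure then changes smoothly from $P\propto\rho^2$ below $\rho_*$ to $P\propto\rho^{1/2}$ above it. Since $s(1+s)^{-3/2}\le2/(3\sqrt3)$ for $s\ge0$, the sound speed is bounded at all densities:
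\begin{equation}
c_s^2=\frac\epsilon2\left\langle\zeta\,\frac{x\zeta}{(1+x\zeta)^{3/2}}\right\rangle_\vartheta\le\frac{\epsilon}{6\sqrt3}.
\label{eq:csmax}
\end{equation}
The parameters follow from the astrophysical scales through Eq.~\eqref{eq:R0},
\begin{equation}
\epsilon=\frac{64}{3\pi}\,G\rho_*R_0^2,\qquad
\eta=\frac{\sqrt{2\rho_*}}{2mf},\qquad
\Lambda_1^4=m^2f^2,\qquad \Lambda_2^4=4\eta\epsilon\,m^2f^2 .
\label{eq:dictionary}
\end{equation}
Table~\ref{tab:bench} gives two examples. In example A the sound speed never exceeds 12~km/s.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
 & A & B\\
\hline
$R_0$ (kpc) & $1$ & $0.4$\\
$m$ (eV) & $5\times10^{-20}$ & $2\times10^{-19}$\\
$f$ (GeV) & $6\times10^{16}$ & $4\times10^{16}$\\
\hline
$\theta_i$ & $0.47$ & $0.50$\\
$\Lambda_1$ (keV) & $1.7$ & $2.8$\\
$\Lambda_2$ (eV) & $0.15$ & $0.12$\\
$\eta$ & $9.0\times10^{-10}$ & $3.4\times10^{-10}$\\
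$\epsilon$ & $1.6\times10^{-8}$ & $2.6\times10^{-9}$\\
$\lambda_4$ & $1.5\times10^{10}$ & $1.7\times10^{10}$\\
$|\kappa|$, Eq.~\eqref{eq:kappa} & $2\times10^{-3}$ & $2\times10^{-3}$\\
$\alpha$, Eq.~\eqref{eq:alpha} & $1\times10^{-3}$ & $3\times10^{-2}$\\
\hline
$\ell$ (kpc) & $23$ & $9.3$\\
$k_{1/2}$ (Mpc$^{-1}$) & $\ge23$ & $\ge57$\\
core mass at $\rho_c=\frac32\rho_*$ ($M_\odot$) & $\ge2.7\times10^7$ & $\ge1.7\times10^6$\\
\hline
\end{tabular}
\caption{Two parameter points with the observed abundance. Both use $\rho_*=0.05\,M_\odot/{\rm pc}^3$, $f_\pi=50$~eV and $|l_7|=10^{-2}$. The first three rows are inputs. The others follow from closed-form expressions in the text.}
\label{tab:bench}
\end{table}

\subsection{Naturalness and Corrections to the Potential}
\label{sec:natural}

Every small parameter is protected by a symmetry. The axion shift symmetry is broken only by the two anomalies, so no potential arises at any order of perturbation theory. The confinement scales come from dimensional transmutation, and chiral symmetry protects the quark masses. At $\eta=0$, Eq.~\eqref{eq:L} has an exact $SU(2)$ isospin symmetry, so a small $\eta$ stays small. CP protects the angle $\pi$.

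The ultraviolet completion must respect these symmetries well enough. A CP-violating offset $\beta$ between the sectors would move the cusp to $\theta=-\beta$, so I need $|\beta|\ll\eta$. Other sources of shift symmetry breaking must likewise displace the minimum by much less than $\eta$. I assume both. They are the counterparts of the quality requirement on the QCD axion.

Because the cusp is so narrow, two further checks are needed.

\textbf{Higher orders in the chiral expansion.} At next order, the terms in the potential that depend on the pions are~\cite{GasserLeutwyler}
\begin{equation}
\Delta V=-\frac{\Lambda_2^8}{f_\pi^4}\left[\,l_3\,({\rm Re}\,W)^2+l_7\,({\rm Im}\,W)^2\right].
\end{equation}
There is also a contact term proportional to $\cos\theta$, which is absorbed in $\Lambda_1^4$. The $l_3$ term and the pion loops are smaller than $V_2$ by a factor $|V_2|/f_\pi^4\lesssim10^{-10}$, up to a logarithm.

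The $l_7$ term needs more care, since ${\rm Im}\,W$ is not small across the cusp. This term breaks CP spontaneously when the quarks are too nearly degenerate~\cite{Smilga}. On the solution \eqref{eq:pions}, with $s=\phi^2/F^2$ and $|\theta|\ll1$, one has $({\rm Im}\,W)^2=s/(1+s)$. Thus
\begin{equation}
V_2+\Delta V=-\eta\Lambda_2^4\left[\sqrt{1+s}+\frac\kappa2\,\frac{s}{1+s}\right],\qquad
\kappa\equiv\frac{2\,l_7\Lambda_2^4}{\eta f_\pi^4}.
\label{eq:kappa}
\end{equation}
The sound speed is a positive average of the second derivative with respect to $s$. The two terms contribute $\frac14(1+s)^{-3/2}$ and $\kappa(1+s)^{-3}$, in units of $\eta\Lambda_2^4$. The relative correction to $g(x)$ is therefore at most $4|\kappa|$ at every density. Resonance estimates give $l_7\approx5\times10^{-3}$~\cite{Smilga}, so the correction is below one percent in Table~\ref{tab:bench}. The quark masses can always be adjusted to keep $\Lambda_2$ and $\eta$ fixed, so $f_\pi$ is an independent parameter.

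\textbf{Adiabaticity of the pions.} The pion vacuum turns quickly whenever the axion crosses the cusp. Eq.~\eqref{eq:pions} gives $|d\chi/d\theta|\le1/(2\eta)$ and $m_\pi(\theta)\ge m_\pi(0)$. The energy of the homogeneous axion only decreases, so $|\dot\theta|\le m\theta_i$. Throughout the cosmological evolution,
\begin{equation}
\frac{|\dot\chi|}{m_\pi}\le\alpha\equiv\frac{m\,\theta_i}{2\eta}\,\frac{f_\pi}{\sqrt{\eta\Lambda_2^4}} .
\label{eq:alpha}
\end{equation}
For $\alpha\ll1$ the pions follow their minimum, and pion production is exponentially small in $1/\alpha$. The induced kinetic term $\frac12f_\pi^2\dot\chi^2$ is at most $\alpha^2|V_2|/2$.

Both examples have $\kappa$ and $\alpha$ small at the same time. At fixed $R_0$, $\rho_*$, $\theta_i$ and $\kappa$, Eqs.~\eqref{eq:relic}, \eqref{eq:dictionary} and \eqref{eq:kappa} give $\eta\propto m^{-3/4}$, $f_\pi\propto m^{3/8}$ and $\alpha\propto m^{17/8}$. For the kpc cores of example A, $\alpha<0.1$ holds up to $m\simeq4\times10^{-19}$~eV.

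\section{Cosmological and Astrophysical Consequences}
\label{sec:cos}

I assume that inflation makes the axion homogeneous and that the hidden gauge sectors are not reheated. They then contribute no dark radiation, and the usual isocurvature limit on the inflation scale applies. The quartic coupling $\lambda_4m^2/f^2$ is below $10^{-78}$ in both examples, while the Bullet Cluster allows about $10^{-40}$~\cite{Fan}. Baryons are neglected throughout.

\subsection{Early Universe}
\label{sec:early}

The second sector changes the restoring force by a relative amount of at most $\epsilon\sim10^{-8}$. The background therefore evolves like an ordinary axion, and Eq.~\eqref{eq:relic} applies up to the usual anharmonic correction of a few percent at $\theta_i\simeq0.5$. Despite the large $\lambda_4$, the field never passes through a radiation-like phase.

Two estimates show that the condensate does not fragment. First, at very early times the attraction of the cosine dominates, with $|c_s^2|\le A^2/(16f^2)$. The dispersion relation $\omega^2=c_s^2p^2+p^4/(4m^2)$ limits the growth rate to $m|c_s^2|$. With $A^2\simeq0.74\,\phi_i^2(mt)^{-3/2}$, the growth after $mt=1$ is about $0.09\,\theta_i^2\simeq0.02$ e-folds.

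Second, the cusp modulates $V''$ by at most $\epsilon m^2$. The relativistic, number-changing resonances then have growth rates and widths of order $\epsilon m$ or less. Redshift moves a mode through such a band in a time of order $\epsilon/H$. The growth exponent is at most of order $\epsilon^2m/H$, which is below $10^{-2}$ even for $H=H_0$.

Now consider linear density perturbations at wavenumbers up to the $k_{1/2}$ of Table~\ref{tab:bench}. The attractive part of $c_s^2$ is below $10^{-3}$ in magnitude when these modes enter the horizon, and it then falls as $a^{-3}$. Gradient energy by itself halves the power at $4.5\,(m/10^{-22}\,{\rm eV})^{4/9}$~Mpc$^{-1}$~\cite{Hu}. This is about 70 and 130~Mpc$^{-1}$ in the two examples, and its effect falls off as $k^4$ at smaller $k$. I neglect both effects. Inside the horizon,
\begin{equation}
\ddot\delta+2H\dot\delta=4\pi G\bar\rho\left(1-\frac{k^2}{k_J^2}\right)\delta .
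\label{eq:growth}
\end{equation}
Let $T(k)$ be the late-time ratio of $\delta$ to its value for cold dark matter, in a Universe of matter and smooth radiation. For any $c_s^2\ge0$ and $k\ell<1$, I will show that
\begin{equation}
T(k)\ge1-k^2\ell^2 .
\label{eq:Tbound}
\end{equation}

With $y=a/a_{\rm eq}$, Eq.~\eqref{eq:growth} is the M\'esz\'aros equation~\cite{Meszaros} with a pressure term,
\begin{equation}
(b\,\delta')'=\left(\frac{3}{2\sqrt{1+y}}-k^2\sigma\right)\delta,\qquad
b=y\sqrt{1+y},\qquad \sigma=\frac{3}{2\sqrt{1+y}\;k_J^2}\ge0 .
\end{equation}
One pressureless solution is $D=y+2/3$. Let $\delta_0>0$ be the pressureless solution that describes cold dark matter. It grows logarithmically at an initial time $y_i\ll1$ after horizon entry. The Wronskian $b(D\delta_0'-\delta_0D')$ is constant and is positive at $y_i$, so $\delta_0/D$ increases with $y$.

Write $\delta=\tau\delta_0$. Pressure is negligible before $y_i$ by Eq.~\eqref{eq:csmax}, so $\tau(y_i)=1$ and $\tau'(y_i)=0$. Then
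\begin{equation}
-b\,\delta_0^2\,\tau'(y)=k^2\int_{y_i}^ydy'\,\sigma\,\delta_0^2\,\tau .
\label{eq:tau}
\end{equation}
As long as $\tau$ is positive it decreases, so $\tau(y)\le\tau(y')\le1$ inside the integral. Inserting each bound and integrating once more gives
\begin{equation}
1-k^2J\le T\le e^{-k^2J},\qquad
J\equiv\int_{y_i}^\infty dy\,\sigma\,\delta_0^2\int_y^\infty\frac{dy'}{b\,\delta_0^2}.
\label{eq:twosided}
\end{equation}
The lower bound also holds at every finite time. For $k^2J<1$ it guarantees that $\tau$ never reaches zero.

It remains to show that $J\le\ell^2$. Since $\delta_0/D$ increases, replacing $\delta_0$ by $D$ can only increase $J$. The function $B=\frac25\sqrt{1+y}/(yD^2)$ vanishes at infinity and obeys
\begin{equation}
-b\,D^2B'=\frac25\left[\frac{1+y}{y}+\frac{2(1+y)}{y+2/3}-\frac12\right]\ge1 .
\end{equation}
Hence $\int_y^\infty dy'/(bD^2)\le B$, and
\begin{equation}
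J\le\int_0^\infty dy\,\sigma D^2B=\frac35\int_0^\infty\frac{dy}{y\,k_J^2}=\ell^2 .
\end{equation}
This proves Eq.~\eqref{eq:Tbound}.

In pure matter domination $b=y^{3/2}$ and $\delta_0\propto y$, so $J=\ell^2$ exactly. Define $k_{1/2}$ as the smallest wavenumber with $T^2=1/2$. Eq.~\eqref{eq:twosided} gives
\begin{equation}
k_{1/2}\ge\frac{0.54}{\ell}\quad\text{in general},\qquad
k_{1/2}\le\frac{0.59}{\ell}\quad\text{in matter domination}.
\label{eq:khalfgeneral}
\end{equation}

For the equation of state \eqref{eq:cs}, the integral in Eq.~\eqref{eq:ell} reduces to Euler beta functions,
\begin{equation}
I=\int_0^\infty dx\,x^{-1/3}g(x)={\rm B}\!\left(\tfrac23,\tfrac56\right){\rm E}\big[\zeta^{-2/3}\big]
=\frac{8}{3\pi}\,{\rm B}\!\left(\tfrac23,\tfrac56\right){\rm B}\!\left(\tfrac{11}6,\tfrac12\right)\simeq2.050 .
\end{equation}
Using $3\epsilon/16=4G\rho_*R_0^2/\pi$, I find
\begin{equation}
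\ell=\frac1\pi\sqrt{\frac I5}\;R_0\left(\frac{\rho_*}{\bar\rho_0}\right)^{1/3}
\simeq0.204\,R_0\left(\frac{\rho_*}{\bar\rho_0}\right)^{1/3},
\label{eq:ellmodel}
\end{equation}
and therefore
\begin{equation}
\boxed{\ k_{1/2}\ge23\,{\rm Mpc}^{-1}\left(\frac{1\,{\rm kpc}}{R_0}\right)\left(\frac{0.05\,M_\odot/{\rm pc}^3}{\rho_*}\right)^{1/3}\ }
\label{eq:khalf}
\end{equation}
The filtering takes place when $\bar\rho\sim\rho_*$, at a redshift of order 100.

The half-power scale of example A is that of fuzzy dark matter with $m\simeq4\times10^{-21}$~eV. Ref.~\cite{Shapiro} matches fuzzy dark matter at $3\times10^{-21}$~eV to a quartic model with $R_0\simeq1$~pc. The transfer functions differ in shape, so the comparison is approximate, but the gain in $R_0$ is about three orders of magnitude.

The Lyman-$\alpha$ limit $m>2\times10^{-20}$~eV of Ref.~\cite{Rogers} is more demanding. It corresponds to $k_{1/2}\gtrsim47$~Mpc$^{-1}$. By this measure example B passes and example A does not. The boundary is at $R_0\simeq0.5$~kpc for the $\rho_*$ used here.

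\subsection{Galactic Cores}
\label{sec:cores}

I now check that saturation leaves room for stable cores of galactic size. Gradient energy is negligible in them, since $1/(mR_0)<0.05$~km/s is far below the sound speed of several km/s.

The enthalpy per unit mass is $\frac{3\epsilon}{16}h(x)$, where $h(x)=\int_0^xg$. With $\xi=\pi r/R_0$ and $Z=\xi h$, hydrostatic equilibrium and the Poisson equation combine into
\begin{equation}
\frac{d^2Z}{d\xi^2}+\Omega^2Z=0,\qquad \Omega^2=\frac{x}{h(x)},\qquad Z(0)=0,\qquad Z'(0)=h(x_c),
\label{eq:hydro}
\end{equation}
where $\rho_c=x_c\rho_*$ is the central density.

\textbf{Radius.} The density decreases outward, and $h$ is concave with $h'(0)=1$. So $\Omega^2$ decreases outward from $1/q$ to $1$, where $q\equiv h(x_c)/x_c$. By Sturm comparison, $Z$ has a first zero $\xi_1$ with $\pi\sqrt q\le\xi_1\le\pi$.

\textbf{Mass.} The quantity $Z^2+Z'^2/\Omega^2$ has derivative $Z'^2\,(\Omega^{-2})'\ge0$. Comparing the center with the surface gives $|Z'(\xi_1)|\ge\sqrt q\,h(x_c)=q^{3/2}x_c$. Integrating Eq.~\eqref{eq:hydro} gives $M=4\pi\rho_*(R_0/\pi)^3\,\xi_1|Z'(\xi_1)|$. Therefore
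\begin{equation}
\sqrt q\,R_0\le R\le R_0,\qquad M\ge\frac4\pi\,q^2\rho_cR_0^3,\qquad
q\ge\frac{2}{w_c(1+w_c)},
\label{eq:RM}
\end{equation}
where $w_c=\sqrt{1+5x_c/6}$. The last inequality is the integral of Eq.~\eqref{eq:jensen}.

\textbf{Stability.} A barotropic sphere with $dP/d\rho>0$ is linearly stable against non-radial perturbations, by the Antonov--Lebovitz theorem. It is also radially stable if $\gamma>4/3$ everywhere~\cite{BinneyTremaine}. To bound $\gamma$, use the elementary integral
\begin{equation}
\int_0^s\frac{s'\,ds'}{(1+s')^{3/2}}=\frac{s^2\,\nu(s)}{(1+s)^{3/2}},\qquad
\nu(s)=\frac{2w^2}{(1+w)^2},\qquad w=\sqrt{1+s}.
\end{equation}
Since $d\nu/ds=2/(1+w)^3$, the function $\nu$ is increasing and concave. With $P\propto\int_0^xx'g(x')\,dx'$,
\begin{equation}
\frac1{\gamma(x)}=\frac{{\rm E}\big[(1+x\zeta)^{-3/2}\,\nu(x\zeta)\big]}{{\rm E}\big[(1+x\zeta)^{-3/2}\big]}
\le{\rm E}\big[\nu(x\zeta)\big]\le\nu\!\left(\tfrac56x\right).
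\end{equation}
The first inequality holds because the weight decreases with $\zeta$ while $\nu$ increases. The second is Jensen's inequality. For $x\le3/2$ this gives $\gamma\ge25/18>4/3$.

Every core with $\rho_c\le\frac32\rho_*$ is thus stable, and it has $q\ge8/15$. At the upper end of this range,
\begin{equation}
\boxed{\ \rho_c=\tfrac32\rho_*:\qquad 0.73\,R_0\le R\le R_0,\qquad M\ge\frac{128}{75\pi}\,\rho_*R_0^3\ }
\label{eq:core}
\end{equation}
In example A this is a core of radius 0.73--1~kpc, central density $0.075\,M_\odot/{\rm pc}^3$ and mass at least $2.7\times10^7M_\odot$. These are the scales of classical dwarf spheroidals.

A condensate of a real field can also decay by resonant number-changing processes, if their growth rate exceeds the rate at which the products escape~\cite{Hertzberg}. Here the ratio of the two rates is at most of order $\epsilon mR_0$, which is $0.13$ in example A and $0.03$ in example B. This channel is therefore not resonant.

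\subsection{A Bound for Any Equation of State}
\label{sec:bound}

Could a different potential support the same core with much less filtering? Consider any barotropic dark matter with $dP/d\rho\ge0$, whose equation of state is the same in the core and in the cosmological background. Suppose it has a spherical hydrostatic configuration of mass $M$. Define the comoving radius $R_L$ by $M=\frac{4\pi}3\bar\rho_0R_L^3$. Then
\begin{equation}
\ell\ge\frac{R_L}{\sqrt{30}} .
\label{eq:universal}
\end{equation}

The proof adapts the classical estimates of the central pressure of a star~\cite{Chandrasekhar}. Let $\mu$ be the mass inside radius $r$. Equilibrium requires $-dP=G\mu\,d\mu/(4\pi r^4)$. The density decreases outward, so $\rho\le3\mu/(4\pi r^3)$. The radius cancels between these two relations:
\begin{equation}
\int_{\rho=0}^\infty\frac{dP}{\rho^{4/3}}\ge\int_{\rm core}\frac{|dP|}{\rho^{4/3}}
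\ge\frac{G}{4\pi}\left(\frac{4\pi}{3}\right)^{4/3}\int_0^M\frac{d\mu}{\mu^{1/3}}
=\frac G2\left(\frac{4\pi}3\right)^{1/3}M^{2/3}.
\end{equation}
Substitution in Eq.~\eqref{eq:ell} gives Eq.~\eqref{eq:universal}. The constant cannot be improved. Both inequalities become equalities in the limit where the pressure rises from zero to its central value at a single density and stays constant above it.

If the filtering occurs in matter domination, Eq.~\eqref{eq:khalfgeneral} turns this into
\begin{equation}
k_{1/2}\lesssim36\,{\rm Mpc}^{-1}\left(\frac{10^8M_\odot}{M}\right)^{1/3}.
\label{eq:catch}
\end{equation}
This is a counterpart, for all barotropic fluids, of the known conflict between cores and structure formation in warm dark matter~\cite{Maccio}.

The stable core of Eq.~\eqref{eq:core} has $R_L\ge0.506\,R_0(\rho_*/\bar\rho_0)^{1/3}$. With Eq.~\eqref{eq:ellmodel}, the present model satisfies
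\begin{equation}
\frac{R_L}{\sqrt{30}}\le\ell\le2.3\,\frac{R_L}{\sqrt{30}} .
\label{eq:optimal}
\end{equation}
Further changes to the potential can therefore gain at most a factor of 2.3 in filtering length at this core mass.

\section{Outlook and Open Questions}
\label{sec:outlook}

An axion held at the $\theta=\pi$ point of a two-flavor gauge theory is a technically natural candidate for repulsive dark matter. Isospin makes the repulsion strong at low density, and the same square-root potential makes it saturate at high density. Standard misalignment, stable cores of several hundred parsecs to a kiloparsec, and a linear cutoff at tens of Mpc$^{-1}$ can then coexist. Several questions remain.

\textbf{Halo formation.} I have shown that stable cores exist. Which of them form inside virialized halos has to be decided by simulations with the equation of state \eqref{eq:cs}. Because the sound speed is bounded, the repulsion should be unimportant in massive galaxies, as was found for the bounded interaction of Ref.~\cite{BCV}. The model does not explain the observed scaling of cores across galaxy masses, which is a general difficulty for condensates~\cite{Deng}. Eq.~\eqref{eq:catch} shows what very massive pressure-supported cores would cost in small-scale power.

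\textbf{Comparison with data.} Matching half-power scales is only a guide to the Lyman-$\alpha$ constraint, and a likelihood analysis should use the full $T(k)$. Limits from the heating of ultra-faint dwarfs~\cite{Dalal} and from black hole spins~\cite{Stott} overlap the masses considered here. They were derived for a free field and need to be re-examined. Saturation suggests that the spin limits will be little changed.

\textbf{Heavier axions.} For kpc cores and masses much above $4\times10^{-19}$~eV, the pions no longer follow the first oscillations adiabatically. This marks the limit of my calculation. Whether such masses are viable requires the coupled evolution of the axion and the pions.

\textbf{Origin of the small parameters.} The isospin breaking $\eta\sim10^{-9}$ and the hidden quark masses are radiatively stable, but I have not explained their values. It would be useful to find a completion that generates them and also ensures the quality of CP and of the shift symmetry.

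\end{document}
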